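\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\boldsymbol m}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1)}\ }

\begin{document}

\title[A regularity criterion on one time slice]{An explicit regularity criterion on one time slice for $L^\infty(0,T;L^{q,w})$ solutions to the Navier--Stokes equations, $q>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe, Wolf and Yang proved that a weak solution of the Navier--Stokes equations, bounded by $M$ in $L^\infty(0,T;L^{3,w}(\R^3))$, is regular at $(x_0,t_0)$ if the scaled velocity at time $t_0$ is below a threshold $\vep(M)$ on almost all of a ball around $x_0$. We replace the critical bound by a local bound in $L^\infty_tL^{q,w}_x$ at a single scale, for any $q>2$. We require smallness only on a set of relative measure $1/M$, and we obtain the threshold $\exp(-M^{A(q)})$. The proof also gives a H\"older stability estimate for the vorticity, for which an exponential threshold is necessary. As an application we bound the sublevel sets of the velocity at a singular time.

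\noindent{\bf keywords:} Navier--Stokes equations, weak Lebesgue space, local regularity, propagation of smallness
\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
(\partial_t-\Delta)u+(u\cdot\nabla)u+\nabla p=0,\qquad \divv u=0
\end{equation}
in three space dimensions. Global weak solutions were constructed by Leray \cite{Le}, and the partial regularity of suitable weak solutions is due to Caffarelli--Kohn--Nirenberg \cite{CKN}. Under the scaling $u\to\lambda u(\lambda x,\lambda^2t)$, the norm of $L^\infty_tL^q_x$ is critical for $q=3$ and supercritical for $q<3$. The energy controls the case $q=2$.

Escauriaza--Seregin--\v Sver\'ak \cite{ESS} used backward uniqueness to prove that solutions in $L^\infty_tL^3_x$ are regular. Choe--Wolf--Yang \cite{CWY} considered the weak Lebesgue space $L^{3,w}$. They found a number $\vep=\vep(M)<1/4$ such that a Leray--Hopf solution satisfying
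\begin{equation}\label{old}
\esssup_{0<t<T}\norm{u(t)}_{L^{3,w}(\R^3)}\le M,\qquad
\frac1{r^3}\m\Big\{|x-x_0|<r:|u(x,t_0)|>\frac\vep r\Big\}\le\vep
\end{equation}
for some $r\le\sqrt{t_0}$ is bounded in the backward cylinder of radius $\vep r$ at $(x_0,t_0)$. Here $\m$ is the Lebesgue measure. Seregin \cite{Se} proved local and boundary versions, and Albritton--Barker \cite{AB} obtained related criteria in critical Besov spaces. These arguments use compactness and give no value for $\vep(M)$.

Building on the quantitative method of Tao \cite{T2}, Barker--Prange \cite{BP} obtained an explicit threshold, doubly exponentially small in a power of $M$. Recently Liu--Meng \cite{LM} removed one exponential from Tao's estimate. For classical solutions bounded by $M$ in $L^\infty_tL^3(\R^3)$, they show that a point of large velocity forces a final $L^3$ mass of at least $\exp(-M^{805})$ in certain infinite slabs. All these results assume a critical bound, which supplies large regular regions where Carleman inequalities can be applied.

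We show that a single exponential threshold holds locally, in the whole supercritical range $q>2$, and with smallness assumed only on a small measurable set.

\begin{nota}
We write $B(x,r)$ for the open ball, $B_r=B(0,r)$, and $Q(z,r)=B(x,r)\times(t-r^2,t]$ for $z=(x,t)$. The vorticity is $\omega=\curl u$. A point $z$ is singular if $u$ is unbounded in every $Q(z,r)$.
\end{nota}

Local suitable weak solutions are defined in Section \ref{S2}. Our main result is the following.

\begin{thm}\label{T1}
For each $2<q\le3$ there is a number $A=A(q)\ge1$ with the following property. Let $M\ge2$ and
\[0<\vep\le\exp(-M^A).\]
Let $u$ be a local suitable weak solution in $B(x_0,2r)\times(t_0-r^2,t_0]$ such that
\begin{gather}
r^{1-3/q}\esssup_{t_0-r^2<t<t_0}\norm{u(t)}_{L^{q,w}(B(x_0,2r))}\le M,\label{H1}\\
\frac1{r^3}\m\Big\{x\in B(x_0,r):|u(x,t_0)|\le\frac\vep r\Big\}\ge\frac1M.\label{H2}
\end{gather}
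Then
\begin{align}
r|u|&\le M^A&&\text{in }B(x_0,r)\times(t_0-M^{-A}r^2,t_0],\label{C1}\\
r^2|\omega(\cdot,t_0)|&\le\vep^{1/M^A}&&\text{in }B(x_0,r).\label{C2}
\end{align}
\end{thm}

The solutions in \eqref{old} are local suitable weak solutions \cite{CWY}. Hence the case $q=3$ contains the criterion of \cite{CWY}, with $\vep(M)=\exp(-(M+2)^A)$. For $q<3$ the condition \eqref{H1} gives no uniform scale-invariant bound at scales below $r$. No bound on the pressure is assumed.

As an application we describe the velocity at a singular time.

\begin{thm}\label{T2}
Let $2<q\le3$ and let $(x_0,t_0)$ be a singular point of a local suitable weak solution in $B(x_0,2r_0)\times(t_0-r_0^2,t_0]$. For $r\le r_0$ let $M(r)$ be $2$ plus the left side of \eqref{H1}. Then
\[\frac1{r^3}\m\Big\{x\in B(x_0,r):|u(x,t_0)|\le\frac\vep r\Big\}\le\Big(\log\frac1\vep\Big)^{-1/A}
\quad\text{for }0<\vep\le\exp(-M(r)^A).\]
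If moreover $u(\cdot,t_0)\in L^s$ near $x_0$ for some $s>3$, then
\[\liminf_{r\to0}\frac{M(r)}{(\log(1/r))^{1/A}}>0.\]
\end{thm}

\begin{rem}\label{R1}
The form of the threshold is optimal for \eqref{C2}. There are smooth solutions which satisfy \eqref{H1} and \eqref{H2} with $\vep=e^{-cM}$ and arbitrarily large $M$, and which violate \eqref{C2} for every $A$; see Section \ref{S4}. We do not claim optimality for \eqref{C1} alone, and we do not determine the best $A$. Our proof does not reach the endpoint $q=2$.
\end{rem}

The proof follows the radius of a ball in which the vorticity is small. By an energy estimate this radius is almost nondecreasing in time. Suppose that it does not grow by a fixed factor. We then find a time near which it is almost affine from below at all scales, and near which little energy is dissipated. Carleman estimates carry exponential smallness up to the boundary of the ball, with a loss that is summable over the scales. At the last scale the solution is regular on both sides of the boundary, so the smallness crosses it, which is a contradiction. The growth factor does not depend on $M$. Hence $O(\log M)$ repetitions suffice, and only one exponential appears.

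\section{Preliminaries}\label{S2}

\begin{nota}
We write $a\lesssim b$ for $a\le Cb$. The weak Lebesgue quasinorm is $\norm{f}_{L^{q,w}(\Omega)}=\sup_{h>0}h\,\m\{x\in\Omega:|f(x)|>h\}^{1/q}$. For a ball $B$ and a time interval $I$ we put
\[\cE(w;B\times I)=\sup_{t\in I}\norm{w(t)}_{L^2(B)}^2+\int_I\norm{\nabla w}_{L^2(B)}^2dt.\]
We denote by $\bar u_\ell$ the spatial convolution of $u$ with a standard radial mollifier supported in $B_\ell$.
\end{nota}

We use Wolf's local pressure projection \cite{W1,W2}. For a ball $B$, let $E_B^*F$ be the pressure gradient in the steady Stokes system on $B$ with force $F$ and zero boundary values. The operator $E_B^*$ fixes gradients. It is bounded on $W^{-1,s}(B)$ and $L^s(B)$ for $1<s<\infty$, and on $W^{1,2}(B)$, with scale-invariant constants. Set
\[\nabla p_h=-E_B^*u,\quad \nabla p_1=-E_B^*\divv(u\otimes u),\quad\nabla p_2=E_B^*\Delta u,\quad v_B=u+\nabla p_h.\]
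For solenoidal $u$ the function $p_h$ is harmonic.

\begin{defn}
A solenoidal field $u\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$ on $\Omega\times(a,b]$, weakly continuous in time with values in $L^2(\Omega)$, is a local suitable weak solution if it solves \eqref{NS} in distributions and if, for every ball $B\Subset\Omega$, the field $v=v_B$ satisfies
\begin{equation}\label{LEI}
(\partial_t-\Delta)|v|^2+\divv\big(|v|^2u+2(p_1+p_2)v\big)+2|\nabla v|^2\le2\,u\otimes v:\nabla^2p_h
\end{equation}
in distributions on $B\times(a,b)$.
\end{defn}

Suitable weak solutions in the sense of \cite{CKN} belong to this class; see \cite{CW,Kw}. The equation for $v$ is
\begin{equation}\label{veq}
(\partial_t-\Delta)v+(u\cdot\nabla)u+\nabla(p_1+p_2)=0.
\end{equation}
We call a time \emph{good} if it is a Lebesgue point of $t\mapsto u(t)\in L^2$. Almost every time is good, and \eqref{LEI} can be integrated from a good time to any later time. In Lemmas \ref{Leps}--\ref{Lav}, $u$ is a local suitable weak solution.

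We quote two known estimates. The first is from \cite{CW} and the second from \cite{W1}. Both are stated in \cite[Section 2]{CWY}.

\begin{lem}\label{Leps}
Let $a=\ell^{-1}\sup_{t-\ell^2<t'\le t}\norm{u(t')}_{L^2(B(x,\ell))}^2$ and $z=(x,t)$. Then
\[\ell^{-1}\int_{Q(z,\ell/2)}|\nabla u|^2\lesssim a+a^3.\]
There is an absolute $\zeta>0$ such that, if $b^3:=\ell^{-2}\int_{Q(z,\ell)}|u|^3\le\zeta^3$, then $\ell|u|\lesssim b+a^{1/2}$ in $Q(z,\ell/2)$.
\end{lem}

The energy space embeds in $L^{10/3}$. So if $u=v-\nabla p_h$ in $Q=Q(z,\ell)$ and $\ell\Lambda$ is below a small absolute constant, then
\begin{equation}\label{eps}
|u|\lesssim\Lambda:=\sup_Q|\nabla p_h|+\ell^{-3/2}\cE(v;Q)^{1/2}\quad\text{in }Q(z,\ell/2).
\end{equation}

The next four lemmas are proved in Appendix \ref{SA}. The first is a quantitative form of results of Serrin \cite{Sr} and Kahane \cite{Ka}.

\begin{lem}\label{Lan}
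If $|u|\le1/\ell$ in $Q(z,\ell)$, then $|\nabla^ku|\le k!\,(C/\ell)^{k+1}$ in $Q(z,\ell/2)$ for all $k\ge0$.
\end{lem}

\begin{lem}\label{Ldis}
If $2<q<3$, $M\ge2$ and $\sup_{-1<t\le0}\norm{u(t)}_{L^q(B_2)}\le M$, then
\[\int_{-s}^0\int_{B_{3/2}}|\nabla u|^2\le M^{C(q)}s^{(q-2)/20}\quad\text{for }0<s\le1/4.\]
\end{lem}

\begin{lem}\label{Len}
Let $B=B(x,X)$ and $B'=B(x,2^{-k}X)$ with $k\in\mathbb N$. Let $I=[t_1,t_2]$ with $t_1$ good, and let $\int_I\norm{u}_{L^6(B)}^2dt\le\mu$. If $\kappa:=X^{-1}(\mu^{1/2}|I|^{1/4}+|I|^{1/2})\le2^{-k}$, then
\[\cE(v_{B'};B'\times I)\le C_k\big(\norm{v_B(t_1)}_{L^2(B)}^2+\kappa^k\cE(u;B\times I)\big).\]
\end{lem}

\begin{lem}\label{Lav}
If $\sup_I\norm{u}_{L^2(B(x,1))}\le L$, $\int_I\norm{u}_{L^6(B(x,1))}^2dt\le\mu$ and $\ell<1/2$, then for every $t\in I$
\[|\bar u_\ell(x,t)|^2\lesssim L^2+\frac{\mu}{|I|\ell}+\frac{\mu^2}{\ell^4}+\frac{\mu|I|}{\ell^5}.\]
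\end{lem}

We use Carleman estimates in the form of a maximum principle, proved in Appendix \ref{SB}. Here $\sigma$ is a rescaled time variable.

\begin{lem}\label{Lcar}
There are absolute constants $c_0,C>0$ such that the following holds for all large $S$. Let $\cD\subset B_4\times(-9,1)$ be open, and let $\cD'$ be the set of its points within distance $S^{-4}$ of $\partial\cD$. Let $\Phi(x,\sigma)$ be smooth and put $P=\Phi_\sigma+|\nabla\Phi|^2$. Assume that in $\cD$
\begin{gather*}
|\nabla\Phi|+|\Phi_\sigma|\le1,\qquad\Delta^2\Phi=0,\qquad\nabla^2\Phi\ge-k(\sigma)\,\mathrm{Id},\\
P_\sigma+2\nabla\Phi\cdot\nabla P-4kP\ge\Gamma,
\end{gather*}
where $0\le k\le1$ and $\Gamma\in[10^{-5},S]$ is a constant. If $\omega\in W^{2,1}_{\infty,\mathrm{loc}}(\cD)$ satisfies
\[|S\partial_\sigma\omega-\Delta\omega|\le c_0(S\Gamma)^{1/2}(|\nabla\omega|+S|\omega|)+f\]
with $f\ge0$, then
\[\sup_\cD e^{S\Phi}|\omega|\le S^C\Big(\sup_{\cD'}e^{S\Phi}|\omega|+\sup_\cD e^{S\Phi}f\Big).\]
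\end{lem}

The last lemma selects a point at which a monotone function is almost affine from below, with errors summable over the scales, and at which a given measure is not too concentrated. It is in the spirit of Bourgain's theorem on radial variation \cite{Bo}. The proof, in Appendix \ref{SC}, slides parabolas as in the Alexandrov--Bakelman--Pucci method.

\begin{lem}\label{Lsel}
For each $\beta\in(0,1)$ there are $K\ge8$ and $C$ with the following property. Let $F$ be nondecreasing and left continuous on $[-1,1]$ with $F(1)-F(-1)\le a$, where $a>0$. Let $\nu$ be a finite measure on $[-1,1]$ and let $J\ge1$ be an integer. Then there are $\sigma_*\in[-3/4,3/4]$ and numbers $V_0,\dots,V_J$, with $|V_j|\le Ca$ and $|V_{j+1}-V_j|\le Ca/J$, such that for $0\le j\le J$ and $I_j^*=\{|\sigma-\sigma_*|\le K^{-j}/4\}$
\begin{gather*}
F(\sigma)\ge F(\sigma_*)+V_j(\sigma-\sigma_*)-Ca(K^{-j}+J^{-1})K^{-j}\quad\text{on }I_j^*,\\
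\nu(I_j^*)\le CK^{\beta J}K^{-j}\nu([-1,1]).
\end{gather*}
\end{lem}

\section{Proof of Theorem \ref{T1}}\label{S3}

The theorem follows by iterating the next lemma.

\begin{lem}\label{Lkey}
For each $\theta\in(0,1/2]$ there are $\delta\in(0,1/100)$, $S_0$ and $C$ with the following property. Let $T\ge S\ge S_0$ and $1\le L\le S^{1/10}$. Let $u$ be a local suitable weak solution in $B_4\times(-9/S,0]$ with
\begin{gather}
\sup_t\norm{u(t)}_{L^2(B_4)}\le L,\qquad\int_{-9/S}^0\int_{B_4}|\nabla u|^2\le S^{-\theta},\label{K1}\\
|u|+|\nabla u|\le S^{1/10}\ \text{ in }B_1\times(-9/S,0],\qquad|\omega(\cdot,0)|\le e^{-T}\ \text{ in }B_{0.97}.\label{K2}
\end{gather}
Then
\begin{equation}\label{K3}
|u|+|\nabla u|\le CL\ \text{ in }B_{1+\delta}\times[-\tfrac1{2S},0],\qquad|\omega(\cdot,0)|\le e^{-10^{-5}T}\ \text{ in }B_{0.99}.
\end{equation}
\end{lem}

We prove the lemma in Steps 1--8 and deduce the theorem in Steps 9 and 10. Put $\alpha=\theta/20$. A small number $\varrho$ will be chosen depending on $\theta$, and $S_0$ is chosen last. Implied constants in $\lesssim$ may depend on $\theta$ and $\varrho$. Constants written $C,C_1,C_2,C_3$ do not depend on $\varrho$.

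We use the time variable $\sigma=St$. Wherever $u$ is bounded,
\begin{equation}\label{vort}
S\partial_\sigma\omega-\Delta\omega=\omega\cdot\nabla u-u\cdot\nabla\omega.
\end{equation}
We write $G=-S^{-1}\log|\omega|$, and we let $o$ denote any quantity of the form $CS^{-1}\log S$.

\step{1} We first propagate the smallness backward in time. With $\tau=1-\sigma$, take the Gaussian weight (compare \cite{Es,ESS})
\[\Phi=\frac{1-2|x|^2}{16\tau}+\frac{1+\log(2/\tau)}{32}\quad\text{on }\cD=B_{1-1/S}\times(-8,S^{-3}).\]
With $k=1/(4\tau)$ one computes
\[P=\frac{1-|x|^2}{16\tau^2}+\frac1{32\tau},\qquad P_\sigma+2\nabla\Phi\cdot\nabla P-4kP=\frac1{16\tau^3}\ge10^{-5}.\]
Also $\Phi\le0$ for $|x|=1$ and for $\tau=9$.

Extend $\omega$ by $\omega(\cdot,0)$ for $\sigma>0$, and let $f=|\Delta\omega(\cdot,0)|1_{\sigma>0}$. By \eqref{K2}, Lemma \ref{Lan} and interpolation, $f\le S^C$ in $\cD$, and $f\le S^Ce^{-S/2}$ for $|x|\le0.965$. For $0<\sigma<S^{-3}$ we have $\Phi\le0.12$ everywhere and $\Phi\le0$ if $|x|\ge0.965$. So Lemma \ref{Lcar} gives $G\ge\Phi-o$ in $\cD$. With $y=2/\tau$,
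\[\Phi=\frac{1-|x|^2}{8\tau}+\frac{1+\log y-y}{32}.\]
Hence, for $|x|<1-1/S$,
\begin{gather}
G(x,-1)\ge(1-|x|^2)/16-o,\label{G1}\\
G(x,\sigma)\ge(1-|x|)/20-(\sigma+1)^2-o\quad\text{if }|\sigma+1|\le1/2.\label{G2}
\end{gather}

\step{2} We prove the second assertion in \eqref{K3}. Step 1 used only \eqref{K2}, so it applies with $T$ in place of $S$. In this step only, let $\sigma=Tt$. On $B_{1-1/T}\times(-1,0]$ the function $|\omega|$ is a subsolution of $T\partial_\sigma-\Delta+u\cdot\nabla-|\nabla u|$. For large $T$ the function
\[T^C\exp\Big(T\big(10^{-3}(|x|^2-1)+5\cdot10^{-6}(\sigma+1)\big)\Big)\]
is a supersolution. It dominates $|\omega|$ on the parabolic boundary, by \eqref{K2} and \eqref{G1}. For $\sigma=0$ and $|x|\le0.99$ it is at most $T^C\exp(-1.4\cdot10^{-5}T)$. The assertion follows by comparison.

\step{3} We next construct an almost nondecreasing radius of regularity. This is a short time localization statement, related to those in \cite{JS,T1}. Define
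\[d\nu=\norm{u}_{L^6(B_4)}^2\,\frac{d\sigma}S,\qquad W(\sigma)=S^\alpha\nu((-9,\sigma))+S^{-\alpha}\sigma.\]
By \eqref{K1} the mass of $\nu$ is $\lesssim S^{-\theta}$, so the oscillation of $W$ is $\lesssim S^{-\alpha}$. For a good time $\sigma'$ let $R(\sigma')$ be the largest $R\in[0,2]$ such that $|\omega(\cdot,\sigma')|\le S^{-50}$ in $B_R$. For $-8\le\sigma\le0$ put
\begin{gather*}
F(\sigma)=\sup\{R(\sigma')+W(\sigma'):\sigma'\text{ good},\ \sigma'<\sigma-S^{-4}\},\\
d(\sigma)=F(\sigma)-W(\sigma)-2S^{3\alpha-1}.
\end{gather*}
The function $F$ is nondecreasing and left continuous. We claim that
\begin{equation}\label{front}
|\omega(x,\sigma)|+|\nabla\omega(x,\sigma)|\le1\quad\text{if }|x|\le d(\sigma).
\end{equation}

Indeed, there is a good $\sigma'<\sigma-S^{-4}$ such that $B=B(x,X)\subset B_{R(\sigma')}$, where $X=W(\sigma)-W(\sigma')+S^{3\alpha-1}$. Let $I=[t_1,t_2]=[\sigma'/S,\sigma/S]$ and $\mu=\nu((\sigma',\sigma))$. By Young's inequality,
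\[\mu^{1/2}|I|^{1/4}+|I|^{1/2}\le\mu+S^{-2\alpha}(\sigma-\sigma')+S^{2\alpha-1}=S^{-\alpha}X.\]
By the Poincar\'e lemma, $u(t_1)$ differs from a gradient by $O(S^{-50})$ in $B$. So $\norm{v_B(t_1)}_{L^2(B)}\lesssim S^{-50}$. Lemma \ref{Len}, with a fixed $k\ge101/\alpha$, gives $\cE(v;B'\times I)\lesssim S^{-100}$ for $v=v_{B'}$.

On the concentric ball of half the radius of $B'$ we have $|\nabla p_h|\lesssim LX^{-3/2}\le S^2$. Apply \eqref{eps} at $(x,t_2)$ with $\ell=S^{-3}$, and then Lemma \ref{Lan}. We get $|\nabla^3v(\cdot,t_2)|\lesssim S^{12}$ in $B(x,\ell/4)$. Interpolation on $B(x,S^{-13})$ with $\norm{v(t_2)}_{L^2(B')}\lesssim S^{-50}$ gives $|\nabla v|+|\nabla^2v|\lesssim S^{-1}$ at $(x,t_2)$. This proves \eqref{front}.

It now suffices to show that
\begin{equation}\label{goal}
d(\sigma)\ge1+2\varrho^2\quad\text{for }-1/2\le\sigma\le0.
\end{equation}
Since $\Delta u=-\curl\omega$, elliptic estimates then give the first assertion in \eqref{K3} with $\delta=\varrho^2$.

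\step{4} Suppose that \eqref{goal} fails. By \eqref{G2}, $R(\sigma')\ge1-81\varrho^2$ for good $\sigma'$ with $|\sigma'+1|\le2\varrho$. Since $F$ is monotone and $W$ is almost constant,
\[1-82\varrho^2\le d\le1+3\varrho^2\quad\text{on }[-1-\varrho,-1+\varrho],\]
and $F$ oscillates by at most $86\varrho^2$ on this interval.

Let $K$ be given by Lemma \ref{Lsel} for $\beta=\theta/4$. Put $\rho_j=\varrho K^{-j}/4$, let $J$ be the largest integer with $\rho_J\ge S^{4\alpha-1}$, and put $\eta_j=\varrho(2^{-j}+1/J)$. Then
\begin{equation}\label{eta}
\sum_{j=0}^J\eta_j\le4\varrho,\qquad\rho_j\le\eta_j\le2\eta_{j+1},\qquad\eta_j\gtrsim\frac1{\log S},\qquad o\le S^{-\alpha}\eta_j\rho_j.
\end{equation}
We apply Lemma \ref{Lsel} to $s\mapsto F(-1+\varrho s)/\varrho$, with $a=86\varrho$, and to the rescaled measure $\nu$. We obtain a time $\sigma_*$ and slopes with $|V_j|\le C\varrho$ and $|V_{j+1}-V_j|\le C\eta_j$. The intervals $I_j=\{|\sigma-\sigma_*|<\rho_j\}$ lie in $[-1-\varrho,-1+\varrho]$. Since $K^J\le S$,
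\begin{equation}\label{light}
\nu(I_j)\le S^{-10\alpha}\rho_j,\qquad\operatorname{osc}_{I_j}W\le3S^{-\alpha}\rho_j.
\end{equation}
Consequently, with $d_*=d(\sigma_*)$,
\[d(\sigma)\ge d_*+V_j(\sigma-\sigma_*)-C_1\eta_j\rho_j\quad\text{on }I_j.\]
We define
\begin{gather*}
Y_j=d_*+V_j(\sigma-\sigma_*)-(C_1+1)\eta_j\rho_j-|x|,\\
\Omega_j=\{(x,\sigma):Y_j>0,\ \sigma\in I_j\}.
\end{gather*}
By \eqref{front}, $G\ge0$ in $\Omega_j$. Moreover,
\begin{equation}\label{Ydiff}
|Y_{j+1}-Y_j|\le C_2\eta_{j+1}\rho_{j+1}\quad\text{for }\sigma\in I_{j+1}.
\end{equation}

\step{5} We claim that the coefficients of \eqref{vort} satisfy
\begin{equation}\label{coef}
|u|+S^{-1}|\nabla u|\lesssim S^{-\alpha}(S/\rho_j)^{1/2}
\end{equation}
in $\Omega_j$ for every $j$, and in all of $B_{3/2}\times I_J$ for $j=J$.

Let $(x,\sigma)\in\Omega_j$ and $\ell=\eta_j\rho_j/2$. By \eqref{front}, $|\Delta u|\lesssim1$ in $B(x,2\ell)$ at this time. Hence
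\[|u|\lesssim1+|\bar u_\ell|\ \text{ in }B(x,\ell),\qquad|\nabla u(x)|\lesssim1+\ell^{-1}\sup_{B(x,\ell)}|u|.\]
Lemma \ref{Lav}, with $|I|=2\rho_j/S$ and $\mu=S^{-10\alpha}\rho_j$, gives
\[|\bar u_\ell|^2\lesssim S^{1/5}+S^{-10\alpha}(\log S)^5S/\rho_j.\]
Since $S\ell\ge1$, \eqref{coef} holds in $\Omega_j$.

Now let $\rho=\rho_J$ and $\ell=(\rho/S)^{1/2}$, so that $\rho/\ell=S\ell$ is comparable to $S^{2\alpha}$. By \eqref{light}, $\mu:=\nu(I_{J-1})\lesssim S^{-8\alpha}\ell$. Choose a good time $t_1$ with $St_1\in(\sigma_*-4\rho,\sigma_*-3\rho)$ and $\norm{u(t_1)}_{L^6(B_4)}^2\lesssim\mu/\ell^2$. For $x\in B_2$ apply Lemma \ref{Len} with $X=S^\alpha\ell$ and $I=[t_1,(\sigma_*+\rho)/S]$. Here $\kappa\lesssim S^{-\alpha}$ and $\norm{v_B(t_1)}_{L^2(B)}^2\lesssim X^2\mu/\ell^2$. With $k$ as in Step 3 we obtain
\[\cE(v_{B'};B'\times I)\lesssim S^{-6\alpha}\ell.\]
The harmonic field $\nabla p_h=v_{B'}-u$ equals its mollification at scale $\ell$. So Lemma \ref{Lav} gives $|\nabla p_h|\lesssim S^{-3\alpha}/\ell$ in $B(x,\ell)\times I$. By \eqref{eps},
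\[|u|\lesssim S^{-3\alpha}/\ell\quad\text{for }x\in B_2,\ \sigma_*-2\rho\le\sigma\le\sigma_*+\rho.\]
Lemma \ref{Lan} gives $|\nabla u|\lesssim\ell^{-2}\lesssim S^{1-2\alpha}/\ell$ in $B_{3/2}\times I_J$. This proves the claim. In particular $G\ge-o$ in $B_{3/2}\times I_J$.

\step{6} We isolate one step of the propagation toward the boundary. Let $\rho=\rho_j$, and let $Y=Y_j+b\rho$, where either $b=0$, or $j=J$ and $b=10^{-6}$. On $\Omega=\{Y>0,\ \sigma\in I_j\}$ we have \eqref{coef} and $G\ge-o$. Let $1/25\le\lambda\le1/20$ and $\eta_j\le\gamma\le2\cdot10^{-6}$. We claim that if
\begin{equation}\label{in}
G\ge\lambda\min(Y,\rho)-\gamma\rho\quad\text{in }\Omega,
\end{equation}
then
\begin{equation}\label{out}
G\ge(\lambda-4000\gamma)\min(Y,\rho)-\gamma(\sigma-\sigma_*)^2/\rho-o\quad\text{in }\Omega.
\end{equation}

This is clear where $Y\ge\rho$. On $\cD=\Omega\cap\{Y<\rho\}$ use the weight
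\[\Phi=(\lambda-4000\gamma)Y+2000\gamma\,\frac{Y^2}\rho-\gamma\,\frac{(\sigma-\sigma_*)^2}\rho.\]
For small $\varrho$ we have $|V_j|\le1/200$, and $|x|\ge1/2$ in $\cD$. The weight is a quadratic polynomial in $|x|$, so it is biharmonic. The quantity $g=-\partial_{|x|}\Phi$ lies in $[1/50,1/20]$. Thus we can take $k=1/10$, and $|P|\le1/100$. Further,
\[P_\sigma+2\nabla\Phi\cdot\nabla P=\big(4000(V_j+2g)^2-2\big)\gamma/\rho\ge2\gamma/\rho.\]
Since $\gamma\ge\rho$, the weight satisfies the hypotheses of Lemma \ref{Lcar} with $\Gamma=\gamma/\rho$. The differential inequality, with $f=0$, follows from \eqref{coef} and $\gamma\gtrsim1/\log S$.

On $\{Y=0\}$ we have $\Phi\le0$. On the rest of $\partial\cD$ we have $\Phi\le\lambda Y-\gamma\rho$. Hence $\Phi-G\le o$ in $\cD'$. Lemma \ref{Lcar} gives $G\ge\Phi-o$ in $\cD$, and \eqref{out} follows.

\step{7} Put $\gamma_j=C_3\eta_j$ and $\lambda_j=1/20-4000\sum_{i<j}\gamma_i$, with $C_3$ large. Once $C_3$ is fixed, \eqref{eta} lets us choose $\varrho$ so small that $\lambda_j\ge1/25$ and $\gamma_j\le10^{-6}$ for all $j\le J$. We prove by induction that
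\begin{equation}\label{ind}
G\ge\lambda_j\min(Y_j,\rho_j)-\gamma_j\rho_j\quad\text{in }\Omega_j.
\end{equation}

In $\Omega_0$ we have $Y_0\le1-|x|+C\varrho^2$. We use \eqref{G2} for $|x|<1-1/S$ and $G\ge0$ otherwise, and get $G\ge Y_0/20-C\varrho^2$. Since $\gamma_0\rho_0\ge C_3\varrho^2/4$, this gives \eqref{ind} for $j=0$.

Assume \eqref{ind} for some $j<J$, and take a point of $\Omega_{j+1}$. If $Y_j>0$ there, then \eqref{out}, \eqref{Ydiff} and $\gamma_j/K\le\gamma_{j+1}/4$ give
\[G\ge\lambda_{j+1}\min(Y_{j+1},\rho_{j+1})-(C_2\eta_{j+1}+\gamma_{j+1}/4)\rho_{j+1}-o.\]
If $Y_j\le0$, then $Y_{j+1}\le C_2\eta_{j+1}\rho_{j+1}$, and the same inequality follows from $G\ge0$. For $C_3\ge2C_2$ this proves \eqref{ind} for $j+1$.

\step{8} At the last scale we cross the boundary. Let $\rho=\rho_J$, $b=10^{-6}$, $Y=Y_J+b\rho$ and $\gamma=\gamma_J+b$. Then \eqref{in} holds with $\lambda=\lambda_J$. This follows from \eqref{ind} where $Y_J>0$, and from $G\ge-o$ where $Y_J\le0$.

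Let $|\sigma-\sigma_*|<S^{-3}$ and $|x|\le d_*+b\rho/2$. Then $Y\ge b\rho/4$, because $\eta_J\to0$ as $S\to\infty$. So \eqref{out} gives
\[|\omega(x,\sigma)|\le S^C\exp(-bS^{4\alpha}/200)\le S^{-50}.\]
Thus $R(\sigma')\ge d_*+b\rho/2$ for a good $\sigma'\in(\sigma_*-S^{-3},\sigma_*-S^{-4})$. By the definition of $d$ and \eqref{light},
\[d_*\ge R(\sigma')-\operatorname{osc}_{I_J}W-2S^{3\alpha-1}\ge d_*+b\rho/2-5S^{-\alpha}\rho>d_*.\]
This contradiction proves \eqref{goal}, and hence Lemma \ref{Lkey}.

\step{9} We turn to Theorem \ref{T1}. From now on constants may depend on $q$. By scaling, let $(x_0,t_0)=(0,0)$ and $r=1$. We use the embedding $L^{q,w}(B_2)\subset L^{1+q/2}(B_2)$ and Lemma \ref{Ldis}. After replacing $M$ by a power of $M$, which preserves \eqref{H2}, we have
\begin{equation}\label{H}
\sup_t\norm{u(t)}_{L^2(B_2)}\le M,\qquad\int_{-s}^0\int_{B_{3/2}}|\nabla u|^2\le Ms^{2\theta}\quad(0<s\le1/4)
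\end{equation}
with $\theta=(q-2)/80$.

We look for a first ball on which \eqref{K2} holds. Let $E$ be the set in \eqref{H2}. Cover $B_1$ by balls $B(y_i,\ell/4)$ with $y_i\in B_1$, such that the balls $B(y_i,\ell)$ have bounded overlap. The integral of $|u|^3$ over $B_{3/2}\times(-1/4,0)$ is $\lesssim M^3$. So the smallness condition of Lemma \ref{Leps} fails on $Q((y_i,0),\ell)$ for at most $CM^3\ell^{-2}$ indices. The corresponding balls have total volume at most $CM^3\ell\le1/(2M)$ if $\ell=cM^{-4}$.

By Lemmas \ref{Leps} and \ref{Lan}, there are a set $E'\subset E$ with $\m(E')\ge1/(2M)$ and a number $\Lambda=CM^7$ such that
\[|\nabla^ku|\le k!\,\Lambda^{k+1}\quad\text{in }Q((y,0),1/\Lambda)\text{ for all }y\in E',\ k\ge0.\]
Let $R_0=c/(M\Lambda)$ with $c$ small. By another covering argument, there is $y_0\in E'$ such that $B=B(y_0,R_0)$ satisfies $\m(E\cap B)\gtrsim\m(B)/M$.

The Remez inequality of Brudnyi--Ganzburg \cite{BG} states that
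\[\sup_B|\Pi|\le\Big(\frac{12\,\m(B)}{\m(E\cap B)}\Big)^n\sup_{E\cap B}|\Pi|\]
for polynomials $\Pi$ of degree at most $n$. We apply it to the Taylor polynomial of $u(\cdot,0)$ at $y_0$ of degree $n-1$, and obtain
\[\sup_B|u(\cdot,0)|\lesssim(CM)^n\big(\vep+\Lambda(\Lambda R_0)^n\big)\le(CM)^n\vep+\Lambda2^{-n}.\]
Choose $n=\lfloor\log(1/\vep)/(2\log(CM))\rfloor$ and interpolate with the bound on $\nabla^2u$. Write $u^{y,R}(x,t)=Ru(y+Rx,R^2t)$. If $A$ is large, we find that $u^{y_0,R_0}$ satisfies \eqref{K2} for every $S\ge S_0$, with
\[T=T_0:=c\log(1/\vep)/\log M.\]

\step{10} Let $y\in B_1$, $R_0\le R\le1/10$ and $L=R_0^{-1/2}M$. By \eqref{H}, there is $S_*\le M^C$ such that $u^{y,R}$ satisfies \eqref{K1} for all $S\ge S_*$. We also require $S_*\ge S_0$ and $2CL\le S_*^{1/10}$, with $C\ge1$ the constant in \eqref{K3}.

Suppose that $u^{y,R}$ satisfies \eqref{K2} with parameters $T\ge S\ge S_*$. Let
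\[R\le R'\le(1+\delta/2)R,\qquad|y'-y|\le\delta R/2.\]
Then $B(y',R')\subset B(y,(1+\delta)R)$ and $B(y',0.97R')\subset B(y,0.99R)$. By Lemma \ref{Lkey}, $u^{y',R'}$ satisfies \eqref{K2} with parameters $20S$ and $10^{-6}T$.

Starting from $(y_0,R_0)$, we reach the radius $1/10$ and any prescribed center $y\in B_1$ in $n\le C\log M$ such steps. All steps are permitted if $10^{-6n}T_0\ge20^nS_*$, and this holds when $A$ is large. The final instance of \eqref{K2} gives
\begin{gather*}
|u(y,t)|\le M^C\quad\text{for }-M^{-C}<t\le0,\\
|\omega(y,0)|\le100\exp(-10^{-6n}T_0)\le\vep^{M^{-C}}.
\end{gather*}
This completes the proof of Theorem \ref{T1}.

\begin{rem}
The condition \eqref{H1} was used only to obtain \eqref{H}. So Theorem \ref{T1} holds under \eqref{H} for any $\theta\in(0,1/2]$, with $A=A(\theta)$. For an arbitrary local suitable weak solution, the dissipation defines a finite measure on the time axis. By the density theorem for measures, the rescaled condition \eqref{H} holds, with some $M$ and $\theta$, at every time $t_0$ outside a set of Hausdorff dimension zero.
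\end{rem}

\section{Proof of Theorem \ref{T2} and Remark \ref{R1}}\label{S4}

\step{1} Let $\vep\le\exp(-M(r)^A)$ and put $M=(\log(1/\vep))^{1/A}\ge M(r)$. Then \eqref{H1} holds, while \eqref{C1} fails because $(x_0,t_0)$ is singular. Hence \eqref{H2} fails. This is the first assertion of Theorem \ref{T2}.

\step{2} Suppose that $u(\cdot,t_0)\in L^s$ near $x_0$, and let $r$ be small. By Chebyshev's inequality, $r|u(\cdot,t_0)|\le Cr^{1-3/s}$ on a subset of $B(x_0,r)$ of measure at least $r^3$. By Step 1 we must have $Cr^{1-3/s}>\exp(-M(r)^A)$. Thus $M(r)^A\ge(1-3/s)\log(1/r)-C$, which completes the proof of Theorem \ref{T2}.

\step{3} We give the example announced in Remark \ref{R1}. For large $n$ let
\[f(y,t)=(1+nt)^{-1/2}\exp\Big(-\frac{ny^2}{4(1+nt)}\Big)\quad\text{for }t>-1/n,\]
and let $f=0$ for $t\le-1/n$. This function is smooth and caloric away from $(0,-1/n)$. Let $b(t)$ be smooth, with $b=-3$ for $t\le-3/(4n)$, $b=0$ for $t\ge-1/(4n)$, and $|b'|\lesssim n$. Then
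\[u=\big(b'(t),f(x_1-b(t),t),0\big),\qquad p=-b''(t)x_1\]
is a smooth solution of \eqref{NS} in $B_2\times(-1,0]$. It satisfies \eqref{H1} with $r=1$ and $M=Cn$. At the final time $u=(0,e^{-nx_1^2/4},0)$. So \eqref{H2} holds with $\vep=e^{-n/16}$, whereas $\sup_{B_1}|\omega(\cdot,0)|\gtrsim\sqrt n$.

\appendix

\section{Proof of Lemmas \ref{Lan}--\ref{Lav}}\label{SA}

\begin{proof}[Proof of Lemma \ref{Lan}]
Let $z=0$ and $\ell=1$, and write $Q_s=Q(0,s)$. By \cite{Sr} the numbers
\[a_k=\frac1{k!}\sup_{0<s<3/4}s^k\max_{|\iota|=k}\norm{\partial_x^\iota u}_{L^\infty(Q_{3/4-s})}\]
are finite, and $a_0\le1$. A solution $w$ of the Stokes system with force $f$ in $Q_h$ satisfies
\[\norm{\nabla w}_{L^\infty(Q_{h/2})}\lesssim h^{-1}\norm{w}_{L^\infty(Q_h)}+h\norm{f}_{L^\infty(Q_h)}.\]
This follows from the interior H\"older estimate for the heat equation solved by $\curl w$, and then the div--curl estimate at each time.

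We apply it to $w=\partial_x^\iota u$ with $|\iota|=k$, on cylinders of radius $h=cs/(k+1)$. The Leibniz rule gives
\[a_{k+1}\le Cc^{-1}a_k+Cc\sum_{j=0}^{k+1}a_ja_{k+1-j}.\]
For small $c$ the terms $j=0$ and $j=k+1$ are absorbed. Comparison with the Catalan recursion gives $a_k\le C^k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ldis}]
We use a splitting of Calder\'on type \cite{Ca}. Let $B=B_{7/4}$ and $v=v_B$. By Lemma \ref{Leps}, $\cE(u;B\times(-1/2,0])\le M^C$. So we may assume $s\le1/100$. On this cylinder, $u$ and $v$ are bounded by $M^C$ in $L^{10/3}$, and $p_1+p_2$ is bounded by $M^C$ in $L^{5/3}$. Also $|\nabla^2p_h|\lesssim M$ in $B_{13/8}$.

Put $\tau=\sqrt s$ and $H=\tau^{-1/8}$, and take a good $t_1\in(-2\tau,-\tau)$. Using a cutoff and the Bogovskii operator, extend $v(t_1)|_{B_{13/8}}$ to a solenoidal field $\tilde v$ supported in $B$, with $\norm{\tilde v}_q\lesssim M$. With $\mathbb P$ the Leray projection, let
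\[U(t)=e^{(t-t_1)\Delta}\,\mathbb P\big(\tilde v1_{|\tilde v|\le H}\big).\]
The energy norm of $U$ is $\lesssim M$, and
\[\norm{U(t_1)-\tilde v}_2^2\lesssim M^qH^{2-q},\quad\norm{U(t)}_\infty\lesssim\frac H{(t-t_1)^{1/4}},\quad\norm{\nabla U(t)}_2^2\lesssim\frac{M^2}{t-t_1}.\]

Let $\phi\in C_c^\infty(B_{13/8})$ be a cutoff equal to $1$ on $B_{3/2}$. Add \eqref{LEI} and the local energy equality for $U$, both tested with $\phi$. Then subtract twice the following identity, which comes from \eqref{veq}:
\[\frac d{dt}\int v\cdot U\phi=\int-2\phi\nabla v:\nabla U+v\cdot U\Delta\phi+(p_1+p_2)U\cdot\nabla\phi-\phi\,(u\cdot\nabla u)\cdot U.\]
Integrate over $(t_1,0)$. By H\"older's inequality, every term containing $\nabla\phi$, $\Delta\phi$ or $\nabla^2p_h$ is at most $M^C\tau^{1/10}$. The convection term is at most
\[C\norm{u}_{L^\infty L^2}\norm{\nabla u}_{L^2L^2}\norm{U}_{L^2L^\infty}\le M^CH\tau^{1/4}.\]
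Therefore
\[\int_{t_1}^0\int\phi|\nabla(v-U)|^2\le M^C\big(H^{2-q}+H\tau^{1/4}+\tau^{1/10}\big)\le M^Cs^{(q-2)/20}.\]
Finally, $\nabla u=\nabla(v-U)+\nabla U-\nabla^2p_h$. The last two terms contribute at most $CM^2s/\tau$ to the integral over $B_{3/2}\times(-s,0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Len}]
Let $v=v_B$, $e=\cE(v;B\times I)$ and $g=\norm{u}_{L^6(B)}$. Norms are taken over $B$. Test \eqref{LEI} with a cutoff $\phi$ which equals $1$ on $B(x,X/2)$ and is supported in $B(x,3X/4)$. We have $\norm{\nabla p_h}_6\lesssim g$ and $\norm{p_2}_2\lesssim\norm{\nabla v}_2$, and $|\nabla^2p_h|\lesssim X^{-3/2}g$ on the support of $\phi$. Since
\[u\otimes u=\nabla p_h\otimes\nabla p_h+v\otimes u-\nabla p_h\otimes v,\]
we can write $p_1=p_1'-|\nabla p_h|^2/2$ up to a function of time, with $\norm{p_1'}_{12/7}\lesssim g\norm{v}_{12/5}$.

On the right side of the energy inequality, the part $-|\nabla p_h|^2/2$ contributes $-\int|\nabla p_h|^2v\cdot\nabla\phi$. It cancels against
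\[-2\int\phi\,\nabla p_h\otimes v:\nabla^2p_h=\int|\nabla p_h|^2v\cdot\nabla\phi.\]
Using $\norm{v}_2^2\lesssim X^{1/2}\norm{v}_{12/5}^2$, we bound the remaining terms by
\[C\int_I\Big(X^{-2}\norm{v}_2^2+X^{-1}\norm{\nabla v}_2\norm{v}_2+X^{-1}g\norm{v}_{12/5}^2\Big)dt.\]
This is $\lesssim\kappa e$, because $\norm{v}_{12/5}^2\le\norm{v}_2^{3/2}\norm{v}_6^{1/2}$ and $\int_I\norm{v}_6^2\lesssim e$.

On $B''=B(x,X/2)$ we have $v_{B''}=(1-E^*_{B''})v$. Hence
\[\cE(v_{B''};B''\times I)\lesssim\norm{v(t_1)}_2^2+\kappa e,\qquad\norm{v_{B''}(t_1)}_{L^2(B'')}\lesssim\norm{v(t_1)}_2.\]
We iterate this $k$ times and use $e\lesssim\cE(u;B\times I)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lav}]
Let $x=0$, let $N$ be the Newtonian potential of the mollifier, and let $\mathbf e$ be a unit vector. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $\Xi=\curl(\chi\curl(N\mathbf e))$. Since $\divv u=0$,
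\[\int u\cdot\Xi=\bar u_\ell(0,t)\cdot\mathbf e+O(L).\]
Also $|\nabla^k\Xi(y)|\lesssim(\ell+|y|)^{-3-k}$. We test \eqref{NS} with the solenoidal field $\Xi$ and get
\[\Big|\frac d{dt}\int u\cdot\Xi\Big|\le\norm{u}_6^2\norm{\nabla\Xi}_{3/2}+\norm{u}_6\norm{\Delta\Xi}_{6/5}\lesssim\ell^{-2}\norm{u}_6^2+\ell^{-5/2}\norm{u}_6.\]
At some time in $I$ we have $|\bar u_\ell(0,t)|^2\lesssim\ell^{-1}\norm{u}_6^2\le\mu/(|I|\ell)$. Integrating from that time proves the lemma.
\end{proof}

\section{Proof of Lemma \ref{Lcar}}\label{SB}

We use the standard commutator argument, as in \cite{ESS}. Write $e^{S\Phi}(S\partial_\sigma-\Delta)e^{-S\Phi}=\mathcal A+\mathcal B$, where
\[\mathcal A=S(\partial_\sigma+2\nabla\Phi\cdot\nabla+\Delta\Phi),\qquad\mathcal B=-\Delta-S^2P.\]
Let $w$ have compact support in $\cD$. Since $\Delta^2\Phi=0$, integration by parts gives
\[2\langle\mathcal Aw,\mathcal Bw\rangle=\int4S\nabla^2\Phi(\nabla w,\nabla w)+S^3(P_\sigma+2\nabla\Phi\cdot\nabla P)|w|^2.\]
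Moreover $\int k|\nabla w|^2=\langle k\mathcal Bw,w\rangle+S^2\int kP|w|^2$. Hence, for large $S$,
\[\norm{(\mathcal A+\mathcal B)w}_2^2\ge\norm{\mathcal Bw}_2^2-4S\langle k\mathcal Bw,w\rangle+S^3\Gamma\norm{w}_2^2\ge\tfrac12\norm{\mathcal Bw}_2^2+\tfrac12S^3\Gamma\norm{w}_2^2.\]
We also have $\norm{\nabla w}_2^2\le\norm{\mathcal Bw}_2\norm{w}_2+S^2\norm{w}_2^2$ and $\Gamma\le S$. So every compactly supported $\psi$ satisfies
\[S\Gamma\int e^{2S\Phi}\big(|\nabla\psi|^2+S^2|\psi|^2\big)\lesssim\int e^{2S\Phi}|S\partial_\sigma\psi-\Delta\psi|^2.\]

Take $\psi=\chi\omega$. Here the cutoff $\chi$ vanishes within distance $S^{-4}/3$ of $\partial\cD$ and equals $1$ at distance at least $2S^{-4}/3$, and its derivatives up to order two are at most $S^C$. For small $c_0$ the lower order terms are absorbed.

On any space-time ball of radius $S^{-4}/10$ contained in $\cD$, the weight $e^{S\Phi}$ varies by a bounded factor. Interior parabolic estimates bound $|\omega|+|\nabla\omega|$ at the center of such a ball by $S^C(\norm{\omega}_2+\sup f)$, with norms over the ball. We use this first to bound the terms containing derivatives of $\chi$ by the right side of the asserted inequality. We use it again to pass from the weighted $L^2$ bound for $\chi\omega$ to the pointwise bound in $\cD\setminus\cD'$. This completes the proof of Lemma \ref{Lcar}.

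\section{Proof of Lemma \ref{Lsel}}\label{SC}

\step{1} After adding to $\nu$ a multiple of Lebesgue measure of the same mass, we may assume that $\nu$ charges every interval. (If $\nu=0$, we replace it by Lebesgue measure.) Let $\tilde F=F+4a\sigma^2$, which is lower semicontinuous. Put
\[r_j=K^{-j}/2,\qquad\xi=K^{\beta/3-1},\qquad b=\frac{12a}{\beta\xi J}.\]
We construct points $\sigma_j$ and affine functions $l_j(\sigma)=\tilde F(\sigma_j)+\tilde V_j(\sigma-\sigma_j)$ such that
\begin{equation}\label{touch}
\tilde F(\sigma)\ge l_j(\sigma)-\frac{b(\sigma-\sigma_j)^2}{Kr_j}\quad\text{on }I_j=[\sigma_j-r_j,\sigma_j+r_j].
\end{equation}
Let $\sigma_0$ minimize $\tilde F$ and let $\tilde V_0=0$. Then $|\sigma_0|\le1/2$ and \eqref{touch} holds. Since $F$ is nondecreasing, letting $\sigma\uparrow\sigma_j$ in \eqref{touch} shows that always $\tilde V_j\ge-8a$.

\step{2} Given \eqref{touch}, put $f(s)=(\tilde F-l_j)(\sigma_j+r_js)/(br_j)$. Then $f(0)=0$ and $f(s)\ge-s^2/K$ for $|s|\le1$. For $z\in[-1/8,0]$ let
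\[h(z)=\min_{|s|\le1}\big(f(s)+(s-z)^2\big),\]
and let $s=s(z)$ be a minimizer. Comparison with $s=0$ gives $|s|\le1/3$ and $|f(s)|\le1$. For any such $z$, the choice
\[\sigma_{j+1}=\sigma_j+r_js,\qquad\tilde V_{j+1}=\tilde V_j+2b(z-s)\]
gives \eqref{touch} for $j+1$. The interval $I_{j+1}$ lies in the middle half of $I_j$. Also $|\tilde V_{j+1}-\tilde V_j|\le b$, and $|l_{j+1}-l_j|\le3br_j$ on $I_j$.

\step{3} We show that $z$ can be chosen so that
\[\Psi_j=\log\big(K^j\nu(I_j)\big)+\frac{\log K}{2b\xi}\tilde V_j\]
satisfies $\Psi_{j+1}\le\Psi_j+\frac23\beta\log K$. If $z-s(z)\le-\xi$ for some $z$, this choice gives $\Psi_{j+1}\le\Psi_j$.

Otherwise $z-s(z)>-\xi$ for all $z$. The function $h$ is Lipschitz, with $h'=2(z-s(z))$ almost everywhere. Moreover $h(0)=0$ and $h(z)\ge-z^2/(K-1)$. So the mean of $z-s(z)$ over $[-1/8,0]$ is at most $1/K\le\xi$. By Chebyshev's inequality the set $Z=\{z-s(z)\le3\xi\}$ has measure at least $1/16$. The mean of $z-s(z)$ over $Z$ is still at most $1/K$.

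For $z\in Z$ we have $I_{j+1}\subset I_j\cap(\sigma_j+r_j[z-4\xi,z+4\xi])$. By Fubini's theorem, the mean of $\nu(I_{j+1})$ over $Z$ is at most $128\xi\nu(I_j)$. By Jensen's inequality, the mean of $\Psi_{j+1}-\Psi_j$ over $Z$ is at most
\[\log(128K^{\beta/3})+K^{-\beta/3}\log K\le\tfrac23\beta\log K,\]
provided $K=K(\beta)$ is large. Hence a suitable $z$ exists.

\step{4} Since $\tilde V_j\ge-8a$, Step 3 and the choice of $b$ give $K^j\nu(I_j)\le K^{\beta J}\nu(I_0)$ for $j\le J$. Put $\sigma_*=\sigma_J$. Then $I_j^*\subset I_j$, and
\[\tilde F(\sigma_*)=l_J(\sigma_*)\le l_j(\sigma_*)+4br_j.\]
So \eqref{touch} gives $\tilde F(\sigma)\ge\tilde F(\sigma_*)+\tilde V_j(\sigma-\sigma_*)-5br_j$ on $I_j^*$. We subtract $4a\sigma^2$ and put $V_j=\tilde V_j-8a\sigma_*$. Since $b\le Ca/J$, all the assertions follow. This completes the proof of Lemma \ref{Lsel}.

\end{document}
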